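\documentclass[twoside]{article}

\usepackage{a4wide, amsmath, amssymb, mathptmx, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\QQ}{{\mathbb Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Approximation of numerically flat bundles by induction on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Langer's theorem on approximating numerically flat bundles by flags on smooth finite covers. The proof is an induction on the rank within the larger class of nef bundles. It needs only Bertini's theorem, basic properties of nef divisors and the definition of the first Chern class. It works in every characteristic and gives explicit constants.
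\end{abstract}

\section*{Introduction}

Parameswaran and Subramanian \cite[Theorem 4.1]{PS} showed that finite pull-backs of a strongly semistable bundle $E$ on a curve contain subbundles of any given rank whose slope, normalized by the degree of the cover, is arbitrarily close to that of $E$. Koley and Parameswaran \cite{KP} obtained a similar result for certain bundles with vanishing discriminant on surfaces, and conjectured a general statement. Langer \cite{La2} settled their conjecture, and showed that one can even control a full flag of subbundles.

The purpose of this note is to give a simpler proof of his main result \cite[Theorem 0.1]{La2}, which we now state. Throughout, $k$ is an algebraically closed field of any characteristic and $X$ is a smooth projective $k$-variety of dimension $d\ge 1$. Recall that \emph{numerical flatness} of a bundle means nefness of the bundle and of its dual.

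\begin{theorem}\label{main}
Fix an ample line bundle $A$ and a numerically flat bundle $E$ of rank $r$ on $X$. There are rational numbers $\gamma_1,\dots,\gamma_r$ with the following property. For every integer $m\ge 1$ one can find a smooth projective variety $X_m$, a finite surjective generically separable morphism $f_m:X_m\to X$, and subbundles
$$0=S_{0,m}\subset S_{1,m}\subset\dots\subset S_{r,m}=f_m^*E,\qquad \rk S_{i,m}=i,$$
such that in $A^1(X)\otimes\QQ$
$$\frac{(f_m)_*c_1(S_{i,m}/S_{i-1,m})}{\deg f_m}=\frac{\gamma_i}{m}\,c_1(A)\qquad (1\le i\le r).$$
One can take $\gamma_i=b_{r-i+1}-b_{r-i}$, where $b_0=b_r=0$ and $b_s=1/s!$ for $0<s<r$.
\end{theorem}

In \cite{La2} the variety $X_m$ is a complete intersection in the full flag bundle of $E$. The polarization comes from an embedding into a product of Grassmann bundles and from nefness of exterior powers. The classes are then computed with the push-forward formula of Darondeau and Pragacz \cite{DP}.

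We split off one line bundle at a time instead. The statement of Theorem \ref{main} does not lend itself to such an induction, because the quotient of a pull-back of $E$ by a line subbundle is usually not numerically flat. Our observation is that the quotient is still nef, and that nefness is all the next step needs. Every nef bundle $F$ of rank $s+1$ has, on some finite cover, a rank $s$ quotient whose first Chern class has normalized push-forward
$$s\,(c_1(F)+\alpha),$$
where $\alpha$ is any prescribed ample rational class. This expression is linear, so it can be pushed down a tower of covers. Flag bundles, Grassmann bundles, their push-forward formulas and the theorem on tensor operations on nef bundles all drop out of the proof.

The tools for a single step are known. The use of complete intersections in this problem is due to Parameswaran and Subramanian, and for $c_1(F)\equiv 0$ the formula above is the line subbundle case of the computation in \cite[Theorem 3.1]{La2}. The Bertini argument is a variant of a lemma of Kresch and Vistoli \cite{KV}. The tower imitates Grothendieck's splitting principle. Splitting by finite covers, without control of the Chern classes, goes back at least to Sumihiro \cite{Su}.

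The note is organized as follows. Section 1 collects standard facts. Section 2 contains the inductive step and Section 3 completes the proof of Theorem \ref{main}. The last two sections are not needed for that proof. They recover the refinement concerning the S-fundamental group scheme \cite[Theorem 4.1]{La2} and the version for strongly semistable bundles \cite[Corollary 4.2]{La2}.

\subsection*{Notation}

Varieties are irreducible, and subbundles have locally free quotients. A \emph{class} on $X$ is an element of $\Pic X\otimes\QQ$, and we compute in Chow rings with rational coefficients. As in \cite{La2}, $A^1(X)$ is the group of divisors modulo algebraic equivalence. A class vanishes in $A^1(X)\otimes\QQ$ exactly when it is numerically trivial. We denote numerical equivalence by $\equiv$.

A \emph{cover} is a finite surjective generically separable morphism $f:Y\to X$ of smooth projective varieties. Covers can be composed, and they pull ample classes back to ample classes. For a class $\eta$ on $Y$ we put $N_f\,\eta=f_*\eta/\deg f$. Then
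\begin{equation}\label{norm}
N_f\circ f^*=\mathrm{id}\qquad\hbox{and}\qquad N_{f\circ g}=N_f\circ N_g .
\end{equation}

\section{Preliminaries}

\subsection{Nef bundles and ample classes}

Pull-backs and quotient bundles of a nef bundle $F$ are nef. The class $c_1(F)$ is nef too, since on a smooth curve the degree of $F$ is the top self-intersection of the nef line bundle $\cO(1)$ on the bundle of rank one quotients of $F$.

\begin{lemma}\label{ample}
Let $\pi:P\to X$ be a morphism of projective varieties. If $\theta$ is a nef and $\pi$-ample class on $P$ and $\alpha$ is an ample class on $X$, then $\theta+\pi^*\alpha$ is ample.
\end{lemma}

\begin{proof}
For small rational $\epsilon>0$ the class $\epsilon\theta+\pi^*\alpha$ is ample. By Kleiman's criterion it stays ample after adding the nef class $(1-\epsilon)\theta$.
\end{proof}

\subsection{Projective bundles}\label{proj}

Let $F$ be a bundle of rank $s+1\ge 2$ on $X$, and let $\pi:P\to X$ be the bundle of lines in $F$. It carries the tautological sequence
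$$0\to\cO_P(-1)\to\pi^*F\to\cQ\to 0 .$$
The class $h=c_1(\cO_P(1))$ is $\pi$-ample, and
\begin{equation}\label{segre}
\pi_*h^j=0\quad (j<s),\qquad \pi_*h^s=[X],\qquad \pi_*h^{s+1}=-c_1(F).
\end{equation}
See \cite[Sections 3.1 and 3.2]{Fu}, where the last equality is the definition of $c_1(F)$.

\subsection{Complete intersections as covers}

The next lemma is essentially \cite[Lemma 3.1]{KV}. We include a proof.

\begin{lemma}\label{bertini}
Let $\pi:P\to X$ be as in Subsection \ref{proj} and let $\xi$ be an ample class on $P$. Then there is a smooth subvariety $Y\subset P$ such that $\pi|_Y$ is a cover and $[Y]=c\,\xi^s$ for some rational $c>0$.
\end{lemma}

\begin{proof}
Fix a point $x_0\in X(k)$ and a very ample divisor $H$ whose class is a positive multiple of $\xi$. We construct smooth varieties $P=Z_s\supset Z_{s-1}\supset\dots\supset Z_0$ such that $\dim Z_e=d+e$, all fibres of $Z_e\to X$ have dimension at most $e$, and the fibre over $x_0$ is smooth.

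Given $Z=Z_e$ with $e\ge 1$, choose any $n\ge d$ and let $Z_{e-1}$ be a general member of the linear system $\Lambda=|nH_Z|$. By Bertini's theorem $Z_{e-1}$ is smooth and irreducible, and its fibre over $x_0$ is smooth. To bound the dimension of all the fibres, consider the closed set
$$I=\{(x,D)\in X\times\Lambda \,:\, \dim (D\cap Z_x)\ge e\}.$$
If $(x,D)\in I$ then $D$ contains one of the finitely many $e$-dimensional components of $Z_x$. Containing a given component imposes at least $n+1$ linear conditions on $D$, because any $n+1$ distinct points impose independent conditions on hypersurfaces of degree $n$. Hence
$$\dim I\le d+\dim\Lambda-(n+1)<\dim\Lambda .$$
So a general member of $\Lambda$ lies outside the image of $I$, as required.

Put $Y=Z_0$. Its class is a positive multiple of $\xi^s$. The morphism $Y\to X$ is finite, and it is surjective as $\dim Y=d$. It is unramified over $x_0$, hence generically separable.
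\end{proof}

\section{Line subbundles via projective bundles}

\begin{proposition}\label{step}
Let $F$ be a nef bundle of rank $s+1\ge 2$ on $X$ and let $\alpha$ be an ample class on $X$. Then there are a cover $g:Y\to X$ and a rank $s$ quotient bundle $Q$ of $g^*F$ such that
$$N_g\,c_1(Q)=s\,(c_1(F)+\alpha).$$
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{proj} and put $\delta=c_1(F)+\alpha$. The bundle $\cQ$ is a quotient of $\pi^*F$, so the $\pi$-ample class
$$\theta=c_1(\cQ)=h+\pi^*c_1(F)$$
is nef. By Lemma \ref{ample} the class $\xi=\theta+\pi^*\alpha=h+\pi^*\delta$ is ample. Take $Y\subset P$ with $[Y]=c\,\xi^s$ as in Lemma \ref{bertini}, and put $g=\pi|_Y$ and $Q=\cQ|_Y$. We have
$$\xi^s=h^s+s\,h^{s-1}\pi^*\delta+(\hbox{terms of lower degree in }h),$$
so \eqref{segre} gives $\pi_*\xi^s=[X]$ and $\pi_*(h\,\xi^s)=-c_1(F)+s\delta$. The first equality shows that $\deg g=c$. Therefore
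\[
N_g\,c_1(Q)=\pi_*(\theta\,\xi^s)=\pi_*(h\,\xi^s)+c_1(F)=s\delta .\qedhere
\]
\end{proof}

\section{Flags of line bundles via induction}

Iterating Proposition \ref{step} gives a statement about all nef bundles.

\begin{theorem}\label{flag}
Let $E$ be a nef bundle of rank $r$ on $X$. Let $\beta_1,\dots,\beta_r$ be classes on $X$ such that $\beta_r=c_1(E)$ and $\beta_s-s\beta_{s+1}$ is ample for $1\le s<r$. Then there are a cover $f:Y\to X$ and surjections of bundles
$$f^*E=Q_r\twoheadrightarrow Q_{r-1}\twoheadrightarrow\dots\twoheadrightarrow Q_1$$
with $\rk Q_s=s$ and $N_f\,c_1(Q_s)=\beta_s$ for all $s$.
\end{theorem}

\begin{proof}
Start with $f=\mathrm{id}_X$ and $Q_r=E$. Suppose that for some $s\ge 1$ the bundles $Q_r,\dots,Q_{s+1}$ have been constructed on a cover $f:Y\to X$. The bundle $Q_{s+1}$ is nef, being a quotient of $f^*E$. Apply Proposition \ref{step} on $Y$ to this bundle and to the ample class $\alpha=f^*(\beta_s/s-\beta_{s+1})$. We obtain a cover $g:Y'\to Y$ and a rank $s$ quotient $Q_s$ of $g^*Q_{s+1}$. By \eqref{norm},
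$$N_{f\circ g}\,c_1(Q_s)=s\,N_f\big(c_1(Q_{s+1})+\alpha\big)=s\,(\beta_{s+1}+\beta_s/s-\beta_{s+1})=\beta_s .$$
Now replace $f$ by $f\circ g$ and $Q_j$ by $g^*Q_j$ for $j>s$. The earlier equalities persist, since $N_{f\circ g}\circ g^*=N_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $c_1(E)$ and $-c_1(E)$ are nef, so $c_1(E)\equiv 0$. Put $\beta_r=c_1(E)$ and $\beta_s=\frac{b_s}{m}c_1(A)$ for $0\le s<r$. Then $\beta_s\equiv\frac{b_s}{m}c_1(A)$ for all $0\le s\le r$. For $1\le s<r$ we have
$$s\,b_{s+1}\le \frac{s}{(s+1)!}<\frac{1}{s!}=b_s ,$$
so $\beta_s-s\beta_{s+1}$ is ample. Let $f_m:X_m\to X$ and $Q_r,\dots,Q_1$ be given by Theorem \ref{flag}. Put $Q_0=0$ and $S_{i,m}=\ker(f_m^*E\to Q_{r-i})$. Then $S_{i,m}/S_{i-1,m}$ is the line bundle $\ker(Q_{r-i+1}\to Q_{r-i})$, and hence
\[
N_{f_m}\,c_1(S_{i,m}/S_{i-1,m})=\beta_{r-i+1}-\beta_{r-i}\equiv\frac{\gamma_i}{m}\,c_1(A).\qedhere
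\]
\end{proof}

Note that this proof uses only that $E$ is nef and $c_1(E)\equiv 0$.

\section{Behaviour of the S-fundamental group scheme}

The S-fundamental group scheme $\pi_1^S(X,x)$ is the Tannaka dual of the category of numerically flat bundles on $X$, with the fibre functor at $x\in X(k)$. We need two known facts about it.

\begin{enumerate}
\item[(a)] Numerically flat bundles on a projective space are trivial \cite[Proposition 8.2]{La1}.
\item[(b)] Let $H$ be an ample divisor on a smooth projective variety $Z$ of dimension at least $2$. For all large $n$, every smooth $D\in|nH|$ and every $z\in D(k)$, the map $\pi_1^S(D,z)\to\pi_1^S(Z,z)$ is faithfully flat. It is an isomorphism if $\dim Z\ge 3$. See \cite[Theorems 10.2 and 10.4]{La1} and, for characteristic zero, also \cite[Proposition 4.8]{LT}.
\end{enumerate}

The Lefschetz theorem (b) is used in the same way in \cite{La2}. Since only projective bundles occur in our construction, (a) replaces the results of \cite[Section 2]{La2} on general fibrations and Schubert varieties.

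\begin{proposition}\label{group}
The covers $f:Y\to X$ in Proposition \ref{step} and in Theorems \ref{flag} and \ref{main} can be chosen so that for every $y\in Y(k)$ the map $\pi_1^S(Y,y)\to\pi_1^S(X,f(y))$ is faithfully flat, and is an isomorphism if $d\ge 2$.
\end{proposition}

\begin{proof}
Each of these covers is a composition of projective bundles $\pi:P\to X'$ and of inclusions $Z_{e-1}\subset Z_e$ from the proof of Lemma \ref{bertini}. For the inclusions we apply (b). This is possible because $\dim Z_e\ge d+1$ and $n$ may be chosen arbitrarily large at each stage.

It remains to show that $\pi^*$ is an equivalence between the categories of numerically flat bundles on $X'$ and on $P$. It is fully faithful as $\pi_*\cO_P=\cO_{X'}$. By (a), a numerically flat bundle $V$ on $P$ is trivial on the fibres of $\pi$. So by Grauert's theorem $\pi_*V$ is locally free and $\pi^*\pi_*V\to V$ is an isomorphism. Finally, $\pi_*V$ is numerically flat, because nefness can be checked after pull-back by the surjective morphism $\pi$.
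\end{proof}

\section{Strongly semistable bundles}

Let $H$ be an ample divisor on $X$. A bundle is \emph{strongly $H$-semistable} if it is slope $H$-semistable and, in positive characteristic, so are all its Frobenius pull-backs. Let $E$ be such a bundle, of rank $r$, and put $\Delta(E)=2rc_2(E)-(r-1)c_1(E)^2$. If $d\ge 2$, assume that $\int_X\Delta(E)H^{d-2}=0$.

It is known that $E\otimes E^*$ is then nef. Indeed, it is strongly $H$-semistable by \cite[Theorem 3.23]{RR}, and it has $\ch_1=0$ and $\ch_2=-\Delta(E)$. A strongly $H$-semistable bundle with $\int_X\ch_1H^{d-1}=\int_X\ch_2H^{d-2}=0$ is numerically flat (see \cite{Na}, \cite[Proposition 5.1]{La1} and \cite{FL}).

In \cite[Corollary 4.2]{La2} this case is reduced to the numerically flat one by a Bloch--Gieseker cover. Our induction applies to it directly, once first Chern classes are normalized as in Miyaoka's work \cite{Mi}. This retains generic separability and the control of $\pi_1^S$, and gives an equality modulo linear equivalence.

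\begin{corollary}
Let $E$ be as above, let $A$ be an ample line bundle and let $m\ge 1$. Then there are a cover $f:Y\to X$, with the properties stated in Proposition \ref{group}, and a full flag of subbundles $S_\bullet$ of $f^*E$ such that in $\Pic X\otimes\QQ$
$$N_f\,c_1(S_i/S_{i-1})=\frac{c_1(E)}{r}+\frac{\gamma_i}{m}\,c_1(A)\qquad (1\le i\le r),$$
where $\gamma_i=b_{r-i+1}-b_{r-i}$ as in Theorem \ref{main}.
\end{corollary}

\begin{proof}
We suppress pull-backs from the notation. Put $\mu=c_1(E)/r$, and for a bundle $F$ on a smooth projective variety over $X$ put $\bar c_1(F)=c_1(F)-(\rk F)\,\mu$. If $F$ is a quotient of the pull-back of $E$, then $F\otimes E^*$ is nef, and so is $\bar c_1(F)=\frac1r c_1(F\otimes E^*)$.

Let $F$ be such a quotient, of rank $s+1\ge 2$, on a cover $X'$ of $X$. On the bundle of lines in $F$ put $\bar h=h+\mu$. Then $\bar c_1(\cQ)=\bar h+\bar c_1(F)$ is nef and $\pi$-ample, and \eqref{segre} gives
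$$\pi_*\bar h^j=0\quad (j<s),\qquad \pi_*\bar h^s=[X'],\qquad \pi_*\bar h^{s+1}=-c_1(F)+(s+1)\mu=-\bar c_1(F).$$
These are the only properties of $h$ and $c_1$ used in the proof of Proposition \ref{step}. So that proposition holds for $F$ with $\bar c_1$ in place of $c_1$, and hence Theorem \ref{flag} holds for $E$ with the same replacement. Proposition \ref{group} applies to the resulting covers without change.

Since $\bar c_1(E)=0$, we may take $\beta_s=\frac{b_s}{m}c_1(A)$ for all $s$. With $Q_0=0$ and $S_i=\ker(f^*E\to Q_{r-i})$ we get $N_f\,\bar c_1(S_i/S_{i-1})=\frac{\gamma_i}{m}c_1(A)$, which is the required equality.
\end{proof}

\begin{thebibliography}{La2}

\bibitem[DP]{DP} L. Darondeau, P. Pragacz, \emph{Universal Gysin formulas for flag bundles}, Internat. J. Math. 28 (2017), 1750077.

\bibitem[FL]{FL} M. Fulger, A. Langer, \emph{Positivity vs.\ slope semistability for bundles with vanishing discriminant}, J. Algebra 609 (2022), 657--687; arXiv:2112.14929.

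\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[KP]{KP} M. Koley, A. J. Parameswaran, \emph{Asymptotic slopes and strong semistability on surfaces}, arXiv:2201.02329.

\bibitem[KV]{KV} A. Kresch, A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004), 188--192; arXiv:math/0301249.

\bibitem[La1]{La1} A. Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier 61 (2011), 2077--2119; arXiv:0905.4600.

\bibitem[La2]{La2} A. Langer, \emph{Approximation of semistable bundles on smooth algebraic varieties}, arXiv:2207.07887.

\bibitem[LT]{LT} L. Li, N. Tian, \emph{The Lefschetz type theorem for fundamental group schemes}, arXiv:2604.19546.

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. 10 (1987), 449--476.

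\bibitem[Na]{Na} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Math. Soc. Japan, 2004.

\bibitem[PS]{PS} A. J. Parameswaran, S. Subramanian, \emph{On the spectrum of asymptotic slopes}, arXiv:0804.1626.

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. 36 (1984), 269--291.

\bibitem[Su]{Su} H. Sumihiro, \emph{A theorem on splitting of algebraic vector bundles and its applications}, Hiroshima Math. J. 12 (1982), 435--452.

\end{thebibliography}

\end{document}
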